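# Stable and local limit theorems for affine recursions without conformality, proximality or irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recursion $X_n=M_nX_{n-1}+Q_n$ on $\mathbb R^d$. The algebraic hypotheses on $M$ used in earlier work are replaced by one condition: boundedness of $\mathbb E\|M_n\cdots M_1\|^\alpha$. This condition holds at the critical exponent for all irreducible matrices, and it is essentially necessary for tails of order $t^{-\alpha}$. We prove that the stationary tail is asymptotically almost periodic in $\log t$. We then prove a limit theorem for the partial sums along all integers, and a uniform local limit theorem. Different blocks may have different exponents. For invertible, strongly irreducible, non-conformal matrices the limit is stable, with no proximality assumption.

## 1. Introduction

Let $(M_n,Q_n)$ be i.i.d. copies of $(M,Q)$, where $M$ is a real $d\times d$ matrix and $Q\in V=\mathbb R^d$. Put

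$$X_0^x=x,\qquad X_n^x=M_nX_{n-1}^x+Q_n,\qquad S_n^x=\sum_{k=1}^nX_k^x,\qquad \Pi_n=M_n\cdots M_1 .$$

### Known results

Limit theorems for $S_n^x$ with heavy tails created by $M$ are known for the following classes.

* **Similarities.** Buraczewski, Damek and Guivarc'h [BDG] proved Gaussian, stable and semistable limits, extending the scalar case [GL1]. In the arithmetic case they work along a lacunary subsequence. Their local limit theorem is at the origin and excludes $\alpha\in\{1,2\}$ and the arithmetic case. Their theorem for componentwise similarities excludes components of tail index $2$ and has no local version. Mirek [Mi] treated Lipschitz maps asymptotic to similarities.
* **Invertible matrices with a density condition** [DMMZ].
* **Invertible, strongly irreducible and proximal matrices.** Gao, Guivarc'h and Le Page [GGL] proved stable limits when $M$, $M^{-1}$ and $Q$ have moments of order greater than $\alpha$.

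Each result rests on a separate tail theorem descending from Kesten [Ke] and Goldie [Go], namely [BDGHU], [AM] and [GL2]. Tails are also known for nonnegative matrices [Ke], non-arithmetic diagonal matrices [D] and arithmetic scalars [Kv]. The recent renewal theorem of [BM] drops irreducibility but requires a simple top Lyapunov exponent and non-arithmeticity. The general theorems for time series [BJMW, MW, MMW] assume regular variation.

### Hypothesis

Let $V=V_1\oplus\dots\oplus V_l$ be an orthogonal sum of blocks preserved a.s. by $M$, and let $\alpha_1,\dots,\alpha_l>0$. The basic case is $l=1$, with $\alpha=\alpha_1$. Put

$$\tau(x)=\max_j|x_j|^{\alpha_j},\qquad N(g)=\max_j\|g|_{V_j}\|^{\alpha_j},\qquad \delta_tx=\sum_jt^{1/\alpha_j}x_j .$$

Hypothesis **(A)** consists of:

* **(A1)** $\Pi_n\to0$ in probability.
* **(A2)** $\sup_n\mathbb EN(\Pi_n)<\infty$.
* **(A3)** $\mathbb E[N(M)\log^+N(M)]<\infty$ and $\mathbb E\tau(Q)<\infty$.

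The matrices need not be invertible. The componentwise similarities of [BDG] satisfy (A) with $\alpha_j=\alpha/\lambda_j$, and diagonal matrices satisfy it with one-dimensional blocks. Section 8 verifies (A2) for the other classes above.

Under (A) the series

$$R=\sum_{k\ge1}M_1\cdots M_{k-1}Q_k,\qquad Z=\sum_{k\ge1}\Pi_k$$

converge a.s., and the law $\nu$ of $R$ is the stationary law. We call $\nu$ *full* if it is not supported by an affine hyperplane.

Put $Tf(x)=\mathbb Ef(Mx)$ and $D_tf=t\,f\circ\delta_{1/t}$. For a measure $m$ put $m_t(f)=m(D_tf)$, so that $\nu_t(f)=t\,\mathbb Ef(\delta_{1/t}R)$. Let $\mathcal C$ be the set of bounded continuous functions vanishing near $0$.

### Results

**Theorem 1 (tails).** *Assume (A). There is a unique measure $\Lambda$ on $V\setminus\{0\}$, finite away from $0$, such that for every $f\in\mathcal C$ the function $u\mapsto\Lambda_{e^u}(f)$ is Bohr almost periodic and*

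$$\nu_t(f)-\Lambda_t(f)\to0\qquad(t\to\infty).$$

*Moreover $\Lambda(Tf)=\Lambda(f)$, and*

$$\nu(\tau>t)+\Lambda(\tau>t)\le C/t\qquad(t>0).\tag{1}$$

*Finally, $\Lambda\ne0$ if and only if $\mathbb E\tau(\Pi_n(x-y))\not\to0$ for some $x,y\in\operatorname{supp}\nu$.*

We call $\Lambda$ *homogeneous* if $\Lambda_t=\Lambda$ for all $t$.

Let $V_s,V_c,V_g$ be the sums of the blocks with $\alpha_j<2$, $\alpha_j=2$ and $\alpha_j>2$. Subscripts $s,c,g$ denote components. Let $\nu^s,\Lambda^s$ be the stationary law and tail measure of the recursion projected to $V_s$. Put

$$A_nx=\delta_{1/n}x_s+\frac{x_c}{\sqrt{n\log n}}+\frac{x_g}{\sqrt n},\qquad \bar x=\mathbb E(R_c+R_g),\qquad d_n=n\,\mathbb E(A_nR_s)^\flat,$$

where $y^\flat=y/(1+|y|^2)$. Write $\chi_u(x)=e^{i\langle u,x\rangle}$ and $\phi_u(x)=\mathbb E\chi_u(Zx)$, and define

$$\Psi_t(u)=\int\Big((\chi_u(y)-1)\phi_u(y)-i\langle u,y^\flat\rangle\Big)\Lambda^s_t(dy).$$

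With $\tilde R=R-\bar x$, put

$$\Sigma_c=\lim_{t\to\infty}\frac{\mathbb E[\tilde R_c\tilde R_c^*;|\tilde R_c|^2\le t]}{\log t},\qquad \Sigma_g=\mathbb E\tilde R_g\tilde R_g^*,\qquad \Theta=\Sigma+B\Sigma+\Sigma B^* .$$

Here $\Sigma=\Sigma_c\oplus\Sigma_g$ and $B=\mathbb E[Z|_{V_c\oplus V_g}]$. We set $\Theta=0$ on $V_s$.

**Theorem 2 (sums).** *Assume (A). The limit $\Sigma_c$ exists, and*

$$\hat\mu_t(u)=\exp\big(\Psi_t(u)-\tfrac12\langle u,\Theta u\rangle\big),\qquad t>0,$$

*defines a tight family of infinitely divisible laws. For every $x$, the Prokhorov distance between $\mu_n$ and the law of*

$$A_n(S_n^x-n\bar x)-d_n$$

*tends to $0$. If $\Lambda^s$ is homogeneous, then $\mu_t$ does not depend on $t$ and is operator stable. When also $l=1$, it is stable of index $\min(\alpha,2)$.*

Hypothesis **(F)** consists of:

* **(F1)** $\nu$ is full.
* **(F2)** $\mathbb E\tau(\Pi_n^*v)\not\to0$ for every nonzero $v\in V_s\oplus V_c$.
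* **(F3)** There is no $u\ne0$ for which $M^*u$ is a.s. constant.

In the setting of [BDG], (F2) and (F3) are automatic.

**Theorem 3 (local limit theorem).** *Assume (A) and (F). Then $-\operatorname{Re}\Psi_t(u)\ge c\tau(u_s)$ for all $t,u$, and $\Theta$ is positive definite on $V_c\oplus V_g$. Hence the $\mu_t$ have smooth, uniformly bounded densities $p_t$. If moreover $M$ is a.s. invertible, then for all $x\in V$ and $g\in C_c(V)$,*

$$\sup_{z\in V}\left|\frac{\mathbb Eg(S_n^x-n\bar x-z)}{\det A_n}-p_n(A_nz-d_n)\int g\,\right|\to0 .$$

Let $\Gamma$ be the semigroup generated by the support of $M$, taken in $GL(V)$ when $M$ is a.s. invertible. It is *strongly irreducible* if it preserves no finite union of proper nonzero subspaces. It is *conformal* if it consists of similarities of some Euclidean norm.

**Theorem 4 (irreducible matrices).** *Let $l=1$. Assume (A1), (A3), $\lim_n(\mathbb E\|\Pi_n\|^\alpha)^{1/n}=1$, and that $\Gamma$ is irreducible. Then (A2) and (F2) hold. Unless $Mx+Q=x$ a.s. for some $x$, the law $\nu$ is full and $\Lambda\neq0$. Furthermore $\Lambda$ is homogeneous in each of the following cases.*

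*(a) $M$ is a.s. invertible, and $\Gamma$ is strongly irreducible and not conformal.*

*(b) The logarithms of the simple, positive, strictly dominant eigenvalues of elements of $\Gamma$ generate a dense subgroup of $\mathbb R$.*

Applied block by block, Theorem 4 gives (A2) and (F2) for all completely reducible matrices, each irreducible summand with its own critical exponent.

**Proposition 5 (sharpness).** *Suppose that $\mathbb EN(\Pi_n)^s\to0$ for some $s\in(0,1)$, that $\mathbb EN(M)^{1+\eta}+\mathbb E\tau(Q)<\infty$ for some $\eta>0$, and that $\nu$ is full. Then $\nu(\tau>t)=O(1/t)$ if and only if (A2) holds.*

### What is new

* Theorems 1 and 2 need no conformality, proximality, irreducibility, invertibility, density or non-arithmeticity.
* Theorem 4(a) removes proximality and all moment assumptions on $M^{-1}$ from the regular variation theorem of [GL2] and the stable limit theorem of [GGL]. It applies, for example, to generic complex or quaternionic matrices of size at least two. These are never proximal as real matrices.
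* For componentwise similarities, Theorem 2 covers the index-two components omitted in [BDG].
* Theorem 3 is uniform in the target point. It covers $\alpha\in\{1,2\}$, arithmetic cases, mixed exponents and non-conformal matrices.

**Two examples.** Let $M=\operatorname{diag}(2\xi,3\xi')$ and $Q=(1,2)$, where $\xi,\xi'$ are independent Bernoulli variables with means $2^{-\alpha},3^{-\alpha}$. Off zero, the marginals of $\Lambda$ have supports $2^{\mathbb Z}$ and $3^{\mathbb Z}$. Thus $\Lambda_t\ne\Lambda$ for all $t\ne1$, so "almost periodic" cannot be replaced by "periodic". The sums $S_n^0$ are integer valued, so invertibility cannot simply be dropped from Theorem 3.

If $M=\begin{pmatrix}a&b\\1&0\end{pmatrix}$ and $Q=(q,0)$, the difference of the coordinates of $S_n^x$ telescopes and the limit is degenerate. So (F3) cannot be dropped, even for strongly irreducible proximal matrices. The nondegeneracy assertion in Theorem 1.1(4) of the arXiv version of [GGL] also needs such a condition.

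**Methods.** The main new step is Lemma 9, which replaces the usual renewal theorems. The functional $\ell$ in Section 4 comes from Goldie's implicit renewal theory. Lemma 11 adapts a stopping argument of Grincevičius, used in [Go, BDG]. The Fourier method and the treatment of peripheral eigenvalues follow [GL1, BDG], and Lemma 13 is an elementary substitute for [KL]. Section 8 extends the cross-ratio argument for non-arithmeticity known in the proximal case [GU].

## 2. Preliminaries

Constants $c,C>0$ and $\theta\in(0,1)$ may change from line to line. We fix the following parameters.

* Take $s_j\in(\alpha_j/2,\min(1,\alpha_j))$ if $\alpha_j<2$, and $s_j=1$ otherwise.
* Take conjugate exponents $q>4$ and $q'$ with $q's_j<\alpha_j$ for all $j$.
* Take $\varepsilon>0$ with $\varepsilon q<1$ and $\varepsilon\alpha_j<s_j/2$ for all $j$.

Write $\varrho=\tau^\varepsilon$ on vectors and $\varrho=N^\varepsilon$ on block matrices. Then $\varrho$ is subadditive, and

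$$\varrho(gx)\le\varrho(g)\varrho(x),\qquad|\chi_v(x)-1|\le C\varrho(v)\varrho(x).$$

For $0<s<1$, (A1) and (A2) give $\mathbb EN(\Pi_n)^s\to0$ by uniform integrability. By submultiplicativity,

$$\mathbb EN(\Pi_n)^s\le C\theta^n.\tag{2}$$

In particular $\Pi_n\to0$ a.s. Put $Z_n=\Pi_1+\dots+\Pi_n$. By Minkowski's inequality, $\varrho(R),\varrho(Z),\varrho(X_n^0),\varrho(Z_n)$ are bounded in $L^r$ for every $r<1/\varepsilon$. Also

$$X_n^x=X_n^0+\Pi_nx,\qquad S_n^x=S_n^0+Z_nx.$$

Hypothesis (A) is preserved by translating the recursion, by projecting it to a sum of blocks, and by replacing $M$ with $M^*$.

Let $\mathcal K_L$ be the set of functions $F:V\to\mathbb C$ with $F(0)=0$ and

$$|F(x)-F(y)|\le L\varrho(x-y)\max(\tau(x),\tau(y))^{1-\varepsilon}.$$

It is $D_t$-invariant and compact for locally uniform convergence, and its elements satisfy $|F|\le L\tau$. Call $F$ *harmonic* if $TF=F$. The harmonic elements form a closed subset $\mathcal H_L$ of $\mathcal K_L$. Put $\mathcal K=\bigcup_L\mathcal K_L$ and $\mathcal H=\bigcup_L\mathcal H_L$.

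We have $\tau\in\mathcal K_{1/\varepsilon}$ and $T^n\mathcal K_L\subset\mathcal K_{L\,\mathbb EN(\Pi_n)}$. Hence the averages $m^{-1}\sum_{n<m}T^n\tau$ have a limit point $h\in\mathcal H$. It satisfies $h\ge0$ and $D_th=h$. Averaging the inequality $|H|\le LT^n\tau$ gives

$$|H|\le Lh\qquad(H\in\mathcal H_L).\tag{3}$$

We write $h^*$ for the corresponding function of $M^*$.

**Lemma 6.** *The set $\mathcal N=\{h=0\}$ is an a.s. invariant subspace, equal to the sum of its intersections with the blocks. We have $\mathbb EN(\Pi_n|_{\mathcal N})\le C\theta^n$. If $x=x'+x''$ with $x'\perp\mathcal N$ and $x''\in\mathcal N$, then*

$$h(x)=h(x')\asymp\tau(x').$$

*Proof.* By Minkowski's inequality, $h^\varepsilon$ is subadditive. Also $h$ is even, $h(x_j)\le h(x)$, and $h(\lambda x_j)=|\lambda|^{\alpha_j}h(x_j)$. Thus $\mathcal N$ is a subspace of the stated form, and $h(x)=h(x')$. Homogeneity and compactness give $h(x')\asymp\tau(x')$. Invariance follows from $\mathbb Eh(Mx)=h(x)$.

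We have $N(g|_{\mathcal N})\le C\sum_e\tau(ge)$, where $e$ runs over a basis of $\mathcal N$ adapted to the blocks. So the Cesàro means of $\mathbb EN(\Pi_n|_{\mathcal N})$ tend to $0$ along a subsequence. Some term is therefore below $1$, and submultiplicativity gives exponential decay. ∎

Since $h(x)\le C\,\mathbb E\tau(\Pi_nx)$, it follows that $x\in\mathcal N$ if and only if $\mathbb E\tau(\Pi_nx)\to0$.

## 3. An almost periodic renewal theorem

**Lemma 7.** *For all $t>0$, $\ \sum_{n\ge0}\mathbb P(N(\Pi_n)>t)\le C/t$.*

*Proof.* Put $Y_n=\Pi_nx$. Lemma 6 gives $h(\Pi_ny)\le CN(\Pi_n)h(y)$. By (2),

$$\sum_n\mathbb P(h(\Pi_ny)>t)\le C(h(y)/t)^{1/2}.$$

Let $\sigma$ be the first $n$ with $h(Y_n)>t$. The Markov property and optional stopping for the nonnegative martingale $h(Y_n)$ give

$$\sum_n\mathbb P(h(Y_n)>t)\le C\,\mathbb E[h(Y_\sigma)/t;\sigma<\infty]\le Ch(x)/t.\tag{4}$$

In the notation of Lemma 6,

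$$Y_n=Y_n'+\Pi_nx''+\sum_{k=1}^nM_n\cdots M_{k+1}(M_kY_{k-1}')''.\tag{5}$$

The value of $\tau$ on the $k$-th summand is at most $C\xi_{n,k}h(Y_{k-1})$, where

$$\xi_{n,k}=N(M_n\cdots M_{k+1}|_{\mathcal N})\,N(M_k).$$

This variable is independent of $Y_{k-1}$, and its law depends only on $n-k$. Choose $\theta<1$ with $\mathbb E\xi_{n,k}\le C\theta^{2(n-k)}$.

By subadditivity of $\varrho$, the event $\tau(Y_n)>t$ forces one of the events

$$h(Y_n)>ct,\qquad\tau(\Pi_nx'')>ct,\qquad\xi_{n,k}h(Y_{k-1})>ct\theta^{n-k}\quad(1\le k\le n).$$

For the last family, sum over $k$ with $n-k$ fixed using (4), and then sum over $n-k$. For the other two, use (4) and Lemma 6. This gives $\sum_n\mathbb P(\tau(Y_n)>t)\le C\tau(x)/t$. Now let $x$ run over a basis adapted to the blocks. ∎

For $\tau(x)\le1$ put $\sigma_x=\inf\{n:\tau(\Pi_nx)>1\}$. By Lemma 7, $\mathbb P(\sigma_x<\infty)\le C\tau(x)$.

**Lemma 8.** *There is a function $\beta$, with $\beta(K)\to0$ as $K\to\infty$, such that the following holds. If $F\in\mathcal K_L$ and $TF=F$ on $\{\tau\le1\}$, then for $\tau(x)\le1$ and $K\ge1$,*

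$$|F(x)|\le\mathbb P(\sigma_x<\infty)\sup_{\tau\le K}|F|+L\beta(K)\tau(x).$$

*Proof.* Let $Y=\Pi_{\sigma_x}x$ if $\sigma_x<\infty$, and $Y=0$ otherwise. Applying Lemma 7 to dyadic shells gives, for $0<a<1$,

$$\sum_n\mathbb E[\tau(\Pi_nx);a<\tau(\Pi_nx)\le1]\le C\tau(x)(1+\log(1/a)).$$

Condition on the matrix causing the exit, and take $a=K/N(M)$. This gives

$$\mathbb E[\tau(Y);\tau(Y)>K]\le C\tau(x)\,\mathbb E\big[N(M)(1+\log N(M));N(M)>K\big]=:\beta(K)\tau(x).$$

By (A3), $\beta(K)\to0$. The martingale $F(\Pi_{n\wedge\sigma_x}x)$ is dominated by $L(1+\tau(Y))$ and converges to $F(Y)$. Hence $F(x)=\mathbb EF(Y)$, and the bound follows. ∎

Put

$$\|F\|_\tau=\sup_{x\ne0}\frac{|F(x)|}{\tau(x)},\qquad\|F\|_0=\sup_{0<\tau(x)\le1}\frac{|F(x)|}{\tau(x)}.$$

For $F$ as in Lemma 8 we obtain

$$\|F\|_0\le C\sup_{\tau\le K}|F|+L\beta(K).\tag{6}$$

**Lemma 9.** *The set $\mathcal H_L$ is compact for $\|\cdot\|_\tau$.*

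*Proof.* By (6), locally uniform convergence in $\mathcal H_L$ implies convergence in $\|\cdot\|_0$. So $\mathcal H_L$ is totally bounded for this seminorm. Thus for each $\eta>0$ there is $m(\eta)<\infty$ bounding the size of every family in $\mathcal H_L$ whose mutual $\|\cdot\|_0$-distances exceed $\eta$.

Now

$$\|D_tF\|_0=\sup_{0<\tau\le1/t}|F|/\tau\ \uparrow\ \|F\|_\tau\qquad(t\downarrow0).$$

Take a finite family in $\mathcal H_L$ whose mutual $\|\cdot\|_\tau$-distances exceed $\eta$. Some $D_t$ maps it to a family of the previous kind, so it has at most $m(\eta)$ elements. Hence $\mathcal H_L$ is totally bounded for $\|\cdot\|_\tau$. It is also complete. ∎

On $\mathcal H_L$, the norm topology therefore equals the topology of pointwise convergence. The maps $D_{e^u}$ form a continuous one-parameter group of isometries of $\mathcal H_L$. The isometry group of a compact metric space is compact, which has two consequences.

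1. There are $t_k\to\infty$ with $\|D_{t_k}H-H\|_\tau\to0$ for every $H\in\mathcal H$. We fix such a sequence.
2. If $\ell$ is continuous on $\mathcal H_L$ and $H\in\mathcal H_L$, then $u\mapsto\ell(D_{e^u}H)$ is Bohr almost periodic.

**Lemma 10.** *Let $f\in\mathcal C$ be Lipschitz and put $Uf=\sum_{n\ge0}T^nf$. Then $Uf\in\mathcal K$. There is $H_f\in\mathcal H$ with $D_t(Uf-H_f)\to0$ pointwise as $t\to\infty$.*

*Proof.* Put $r=\max(\tau(x),\tau(y))$. Since $|f(x)-f(y)|\le C\varrho(x-y)$ and $f$ vanishes near $0$, Lemma 7 gives

$$|Uf(x)-Uf(y)|\le C\varrho(x-y)\sum_n\mathbb E[N(\Pi_n)^\varepsilon;N(\Pi_n)>c/r]\le C\varrho(x-y)r^{1-\varepsilon}.$$

So the functions $F_t=D_tUf$ lie in one set $\mathcal K_L$. The difference $F_t-TF_t=D_tf$ vanishes on any given compact set when $t$ is large. Hence, along a subsequence of $(t_k)$, $F_{t_k}$ converges locally uniformly to some $H_f\in\mathcal H$.

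By (6), $\|F_{t_k}-H_f\|_0\to0$ along this subsequence. By the choice of $t_k$,

$$\sup_{0<\tau\le1/t_k}|Uf-H_f|/\tau=\|F_{t_k}-D_{t_k}H_f\|_0\to0.$$

Thus $Uf-H_f=o(\tau)$ at the origin, which is the assertion. ∎

## 4. Proofs of Theorem 1 and Proposition 5

With $R$ independent of $(M,Q)$, define

$$\ell(F)=\mathbb E[F(MR+Q)-F(MR)],\qquad F\in\mathcal K.$$

For $F\in\mathcal K_L$ the integrand is bounded by

$$CL\big(\tau(Q)+\tau(Q)^\varepsilon N(M)^{1-\varepsilon}\tau(R)^{1-\varepsilon}\big),$$

which is integrable by independence and Hölder's inequality. So $\ell$ is bounded and continuous on $\mathcal K_L$.

**Existence and uniqueness.** Let $f\in\mathcal C$ be Lipschitz. By (2), $U|f|\le C\tau^{1/2}$, which is $\nu$-integrable. Hence $\ell(Uf)=\nu(Uf-TUf)=\nu(f)$. Apply this to $D_tf$ and use Lemma 10:

$$\nu_t(f)=\ell(D_tUf)=\ell(D_tH_f)+o(1).\tag{7}$$

The middle term is bounded in $t$, which proves (1) for $\nu$.

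By (7), $\nu_{t_k}$ converges to a measure $\Lambda$ satisfying (1), and

$$\Lambda_t(f)=\lim_k\nu_{tt_k}(f)=\ell(D_tH_f).$$

This is almost periodic in $\log t$, and (7) gives $\nu_t(f)-\Lambda_t(f)\to0$. By (1), both statements extend to all $f\in\mathcal C$ through approximations that are uniform in $t$. Uniqueness holds because an almost periodic function tending to $0$ vanishes.

**Stationarity.** For Lipschitz $f\in\mathcal C$ we have $\nu_t(f)-\nu_t(Tf)=\ell(D_tf)\to0$. Since $|\nu_t(f\circ g)|\le CN(g)$, dominated convergence along $t_k$ gives $\Lambda(Tf)=\Lambda(f)$. This extends to all Borel $f\ge0$ with $f(0)=0$.

**Lemma 11.** *Suppose that $\nu$ is full. There is $c_0>0$, and for each $b>0$ there is $c_b>0$, such that*

$$h^*(v)\ge b\tau(v)\quad\Longrightarrow\quad\Lambda\{x:|\langle v,x\rangle|\ge c_0\}\ge c_b\tau(v).$$

*Proof.* By fullness and compactness, there is $c_0>0$ such that $\mathbb P(|a+\langle w,R\rangle|>c_0)\ge c_0$ for all $a\in\mathbb R$ and $|w|\ge1$.

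For $\tau(v)\le1$, let $\sigma$ be the first $n$ at which $w_n=M_n^*\cdots M_1^*v$ satisfies $\tau(w_n)>1$. On $\{\sigma<\infty\}$ we have $\langle v,R\rangle=a+\langle w_\sigma,R'\rangle$. Here $a$ is determined by the first $\sigma$ steps, and $R'$ is an independent copy of $R$. Hence

$$\mathbb P(|\langle v,R\rangle|>c_0)\ge c_0\,\mathbb P(\sigma<\infty).\tag{8}$$

Lemma 8, applied to $M^*$ and $h^*$, gives

$$b\tau(v)\le CK\,\mathbb P(\sigma<\infty)+C\beta(K)\tau(v).$$

Choosing $K$ large shows that the right side of (8) is at least $c_b\tau(v)$. For general $v$, apply this to $\delta_{1/t_k}v$ and let $k\to\infty$. ∎

**The criterion for $\Lambda\ne0$.** Suppose that $h(x-y)>0$ for some $x,y\in\operatorname{supp}\nu$. Project to a block $V_j$ with $h(x_j-y_j)>0$. Translate the affine hull of the projected support to a subspace $W$. The resulting recursion on $W$ satisfies (A) and has a full stationary law.

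Since $\mathbb E\|\Pi_n|_W\|^{\alpha_j}\not\to0$, Lemma 6 shows that the function $h^*$ of this recursion is not identically zero. Lemma 11 gives $\limsup_{t\to\infty} t\,\nu(\tau>t)>0$. Hence $\Lambda\ne0$.

Conversely, suppose that $\operatorname{supp}\nu\subset x_0+\mathcal N$. For $H\in\mathcal H$ and $y\in\mathcal N$, harmonicity and Hölder's inequality give

$$|H(x+y)-H(x)|\le C_{x,y}(\mathbb E\tau(\Pi_ny))^\varepsilon\to0.$$

Thus $\ell(H)=H(x_0)-TH(x_0)=0$, and $\Lambda=0$. This proves Theorem 1. ∎

**Lemma 12.** *If $H\in\mathcal H$ and $H\ge0$, then $\ell(H)\ge0$. If $\Lambda\ne0$, then $\ell(h)>0$.*

*Proof.* By Jensen's inequality, $\ell(H\wedge r)=\nu(H\wedge r-T(H\wedge r))\ge0$. Let $r\to\infty$. By (3), it follows that $\Lambda(f)=\ell(H_f)\le C_f\ell(h)$ for Lipschitz $f\ge0$ in $\mathcal C$. ∎

**Proof of Proposition 5.** One implication is (1). Conversely, assume that $\nu(\tau>t)\le C/t$. Inequality (8) did not use (A2), and it gives

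$$\mathbb P\big(\sup_nN(M_1\cdots M_n)>t\big)\le C/t.$$

Let $\sigma$ be the first $n$ with $N(M_1\cdots M_n)>t$. Since $\sum_n\mathbb EN(\Pi_n)^s<\infty$ and $s<1$,

$$\sum_n\mathbb P(N(\Pi_n)>t)\le C\,\mathbb E\big[(N(M_1\cdots M_\sigma)/t)^s;\sigma<\infty\big]\le C/t.$$

Split the values of $N(\Pi_n)$ at $1$ and $e^{Km}$. For $K$ large,

$$\sum_{n\le m}\mathbb EN(\Pi_n)\le CKm+e^{-K\eta m}\sum_{n\le m}\big(\mathbb EN(M)^{1+\eta}\big)^n=O(m).$$

This Cesàro bound suffices to construct $h$. We take the limit along a subsequence on which $\mathbb EN(\Pi_m)$ is bounded, so that the limit is harmonic. The proof of Lemma 6 is unchanged. Minkowski's inequality for $\varrho$ in $L^{1/\varepsilon}$, applied to (5), then gives $\sup_n\mathbb E\tau(\Pi_nx)<\infty$. ∎

## 5. Fourier operators

Put $w=1+\varrho$. Let $\mathcal B$ be the Banach space of functions with finite norm

$$\|f\|=\sup_x\frac{|f(x)|}{w(x)}+\sup_{x\ne y}\frac{|f(x)-f(y)|}{\varrho(x-y)w(y)}.$$

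Define $P_vf(x)=\mathbb E(\chi_vf)(X_1^x)$ and $\pi_0f=\nu(f)1$. Then

$$P_v^nf(x)=\mathbb E[\chi_v(S_n^x)f(X_n^x)].$$

**Lemma 13.** *(i) Each $P_v$ is power bounded on $\mathcal B$ and has essential spectral radius less than $1$. Moreover,*

$$\limsup_{v'\to v}\|P_{v'}^n-P_v^n\|\le Cw(v)\theta^n,\qquad\|P_0^n-\pi_0\|\le C\theta^n.\tag{9}$$

*(ii) For small $v$ there are a number $k(v)$ and a rank one projection $\pi_v$ such that $P_v\pi_v=k(v)\pi_v$ and*

$$\|P_v^n-k(v)^n\pi_v\|\le C\theta^n.$$

*As $v\to0$, we have $k(v)\to1$ and $\|\pi_v-\pi_0\|\to0$.*

*Proof.* (i) Put $\mathsf K_{v,n}f(x)=\mathbb E[\chi_v(S_n^x)f(X_n^0)]$. Let $\|f\|\le1$ and $g=(P_v^n-\mathsf K_{v,n})f$. Then

$$|g(x)|\le\varrho(x)\,\mathbb E[\varrho(\Pi_n)w(X_n^0)],$$

$$|g(x)-g(y)|\le\varrho(x-y)\,\mathbb E\big[\varrho(\Pi_n)w(X_n^y)+C\varrho(v)\varrho(Z_n)\varrho(\Pi_n)\varrho(y)w(X_n^0)\big].$$

Since $w(X_n^y)\le w(X_n^0)+\varrho(\Pi_n)\varrho(y)$, Hölder's inequality and (2) give

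$$\|P_v^n-\mathsf K_{v,n}\|\le Cw(v)\theta^n.\tag{10}$$

Directly from the definition, $\|\chi_a\|\le Cw(a)$ and $\|\chi_a-\chi_b\|\le Cw(b)\varrho(a-b)$. Also

$$\mathsf K_{v,n}f=\mathbb E[\chi_v(S_n^0)f(X_n^0)\chi_{Z_n^*v}].$$

Hence $v\mapsto\mathsf K_{v,n}$ is norm continuous, and $\|\mathsf K_{v,n}f\|\le Cw(v)\|f(X_n^0)\|_{L^2}$. The map $f\mapsto f(X_n^0)$ from $\mathcal B$ to $L^2$ is compact, by Arzelà–Ascoli and dominated convergence. So $\mathsf K_{v,n}$ is compact. Comparing $X_n^0$ with the chain started from $\nu$ gives $\|\mathsf K_{0,n}-\pi_0\|\le C\theta^n$. Together with (10), these facts prove (i).

(ii) By (9), we can fix $n_0$ so that $P_v^{n_0}$ is as close to $\pi_0$ as we wish for all small $v$. Its Riesz projection $\pi_v$ near $1$ has rank one and commutes with $P_v$. The Cauchy integral on $|z|=1/2$ gives $\|P_v^{mn_0}(I-\pi_v)\|\le C2^{-m}$. This proves the decomposition.

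By (9) again, for every $n$,

$$\limsup_{v\to0}\|k(v)^n\pi_v-\pi_0\|\le C\theta^n.$$

Comparing $n$ and $n+1$, and then letting $n\to\infty$, gives $k(v)\to1$. The same inequality then gives $\pi_v\to\pi_0$. ∎

**Lemma 14.** *Assume (F1), (F3), and that $M$ is a.s. invertible. Then $\|P_v^n\|\le C\theta^n$ uniformly on each compact subset of $V\setminus\{0\}$.*

*Proof.* By (9), it suffices to show that $P_v$ has spectral radius less than $1$ when $v\neq0$. Indeed, some power $P_{v'}^n$ then has norm at most $1/2$ for all $v'$ near $v$.

Suppose the spectral radius is $1$. By Lemma 13(i), $P_vf=\lambda f$ for some $f\ne0$ and $|\lambda|=1$. Then $|f|\le P_0^n|f|\to\nu(|f|)$. After normalization, $|f|\le1$ everywhere and $|f|=1$ on $\operatorname{supp}\nu$. Hence $\chi_v(S_n^x)f(X_n^x)=\lambda^nf(x)$ a.s. for $x\in\operatorname{supp}\nu$.

Since $f(X_n^x)-f(X_n^y)\to0$ in probability, we obtain

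$$e^{i\langle Z^*v,x-y\rangle}=f(x)/f(y)\quad\text{a.s.},\qquad x,y\in\operatorname{supp}\nu.$$

By (F1), the law of $v+Z^*v$ is therefore discrete. This law is stationary for the random bijection $y\mapsto v+M^*y$. So the finite set of its atoms of maximal mass is a.s. permuted. The barycentre $b$ of this set satisfies $M^*b=b-v$ a.s. By (F3), $b=0$, and so $v=0$. ∎

## 6. Proof of Theorem 2

After translation we may assume $\bar x=0$. All estimates are uniform for $u$ in a bounded set.

**Step 1: existence of $\Sigma_c$.** Work with the recursion on $V_c$. Choose $\zeta\in C_c(0,\infty)$ with $\zeta\ge0$ and $\int\zeta(r)\,dr/r=1$. Put $f(x)=xx^*\zeta(|x|^2)$. For $m=\nu$ or $m=\Lambda$, Fubini's theorem and (1) give

$$\int_1^tm_r(f)\,\frac{dr}r=\int_{1<|x|^2\le t}xx^*\,m(dx)+O(1).$$

Almost periodic functions have mean values. By Theorem 1, the limit

$$\Sigma_c=\lim_{t\to\infty}\frac1{\log t}\int_{1<|x|^2\le t}xx^*\,m(dx)\tag{11}$$

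therefore exists, and it is the same for both measures.

**Step 2: moment bounds.** Put

$$\omega(x)=\sum_j\min(|x_j|^{s_j},|x_j|^{\varepsilon\alpha_j}).$$

On $V_s$ we have $2\varepsilon\alpha_j<\alpha_j<2s_j$. So (1) gives, uniformly over $m\in\{\nu_t^s,\Lambda_t^s:t>0\}$,

$$m(\omega^2)\le C,\qquad\lim_{\eta\to0}m(\omega^2;|y|\le\eta)=0.\tag{12}$$

Write $A_nR=y_n+z_n$ with $y_n\in V_s$ and $z_n\in V_c\oplus V_g$. For every $\eta>0$,

$$n\mathbb E[|z_n|;|z_n|>\eta]\to0,\qquad n\mathbb E[z_nz_n^*;|z_n|\le\eta]\to\Sigma.\tag{13}$$

For the first limit, the $V_c$ component contributes $O(1/\log n)$ by (1), and $R_g$ is square integrable. The first limit allows us to truncate the two components separately in the second. Its diagonal blocks then converge by (11) and dominated convergence. The mixed block is $O(1/\sqrt{\log n})$, because $\mathbb E|R_c||R_g|<\infty$ by Hölder's inequality.

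In particular,

$$n\,\mathbb E\,\omega(A_nR)^2\le C.\tag{14}$$

**Step 3: the eigenfunction.** Put $v=A_nu$ and $\psi_v=\pi_v1/(\pi_v1)(0)$. Then $P_v\psi_v=k(v)\psi_v$, $\psi_v(0)=1$, and $\psi_v\to1$ in $\mathcal B$. We claim that

$$|\psi_v(x)-\phi_u(A_nx)|\le o(1)\,\omega(A_nx)\quad\text{uniformly in }x.\tag{15}$$

The sequence $W_m=k(v)^{-m}\chi_v(S_m^0)\psi_v(X_m^0)$ is a martingale with $W_0=1$. For small $v$, (10) gives $\psi_v(x)=\lim_m\mathbb E[W_m\chi_v(Z_mx)]$. Telescoping and using the martingale property, we get

$$\psi_v(x)-\phi_v(x)=\sum_{m\ge1}\mathbb E\big[(W_m-1)\big(\chi_v(Z_mx)-\chi_v(Z_{m-1}x)\big)\big].$$

The last factor has modulus $|\chi_u(\Pi_mA_nx)-1|$. We have

$$|\chi_u(\Pi_mx)-1|\le C\,\Xi_m\,\omega(x),\qquad\Xi_m=\sum_j\big(\|\Pi_m|_{V_j}\|^{s_j}+\|\Pi_m|_{V_j}\|^{\varepsilon\alpha_j}\big).\tag{16}$$

By (2), $\|\Xi_m\|_{L^{q'}}\le C\theta^m$. Also $\|W_m-1\|_{L^q}\le C|k(v)|^{-m}$, and this norm tends to $0$ for fixed $m$ as $v\to0$. Since $k(v)\to1$ and $\phi_v=\phi_u\circ A_n$, dominated convergence proves (15).

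Summing (16) over $m$ also gives

$$|\phi_u(x+x')-\phi_u(x)|\le C\min(1,\omega(x')).\tag{17}$$

The same bound holds for $\chi_u$.

**Step 4: the main integral.** For $y\in V_s$ and $z\in V_c\oplus V_g$, put

$$F_u(y+z)=(\chi_u(y+z)-1)\phi_u(y+z)-i\langle u,y^\flat+z\rangle.$$

We show that

$$n\,\mathbb EF_u(A_nR)=\Psi_n(u)-\tfrac12\langle u,\Theta u\rangle+o(1).\tag{18}$$

On $V_s$, the function $F_u(y)$ is bounded and jointly continuous in $(u,y)$, and $|F_u|\le C\omega^2$ by (17). Theorem 1 and (12) give

$$n\mathbb EF_u(y_n)=\nu_n^s(F_u)=\Psi_n(u)+o(1).$$

They also show that the $\Psi_t$ are equicontinuous in $u$, uniformly in $t$.

On $V_c\oplus V_g$, the matrix $Z$ is integrable. Hence $|F_u(z)|\le C|z|$ and

$$F_u(z)=-\tfrac12\langle u,z\rangle^2-\langle u,z\rangle\langle u,Bz\rangle+o(|z|^2)\qquad(z\to0).$$

By (13), $n\mathbb EF_u(z_n)\to-\frac12\langle u,\Theta u\rangle$.

Finally, $F_u(y+z)-F_u(y)-F_u(z)$ equals

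$$\begin{aligned}&(\chi_u(y)-1)(\chi_u(z)-1)\phi_u(y+z)+(\chi_u(y)-1)(\phi_u(y+z)-\phi_u(y))\\&\qquad+(\chi_u(z)-1)(\phi_u(y+z)-\phi_u(z)).\end{aligned}$$

By (17), this is $O(\omega(y)\min(1,|z|))$. We estimate $n\mathbb E[\omega(y_n)\min(1,|z_n|)]$ by Cauchy–Schwarz on two events. By (12) and (13), the contribution of $\{|y_n|\le\eta\}$ is small with $\eta$, uniformly in $n$. The square of the contribution of $\{|y_n|>\eta\}$ is at most

$$C\big(\eta'^2\,n\mathbb P(|y_n|>\eta)+n\mathbb P(|z_n|>\eta')\big)\le C_\eta\eta'^2+o(1)$$

for every $\eta'>0$. This proves (18).

**Step 5: conclusion.** Integrating $P_v\psi_v=k(v)\psi_v$ against $\nu$ gives

$$(k(v)-1)\,\nu(\psi_v)=\nu((\chi_v-1)\psi_v).$$

By (14), (15) and (17), $\nu(\psi_v)=1+O(n^{-1/2})$, and the right side equals

$$i\langle u,d_n\rangle/n+\mathbb EF_u(A_nR)+o(1/n).$$

This quantity is $o(n^{-1/2})$, by (18) and the bound $|d_n|/n\le C\sum_{\alpha_j<2}n^{-s_j/\alpha_j}$. Therefore

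$$n\log k(A_nu)=i\langle u,d_n\rangle+\Psi_n(u)-\tfrac12\langle u,\Theta u\rangle+o(1).\tag{19}$$

By Lemma 13(ii), for each $r>0$ the characteristic function of $A_nS^x_{\lfloor rn\rfloor}-rd_n$ is

$$\exp\big(r\Psi_n(u)-\tfrac r2\langle u,\Theta u\rangle\big)+o(1).$$

Along $n=\lfloor tt_k\rfloor$, with $t_k$ chosen for the recursion on $V_s$, we have $\Psi_n\to\Psi_t$. Lévy's continuity theorem, applied for every $r$, shows that $\mu_t$ exists and is infinitely divisible. Equicontinuity of the $\Psi_t$ gives tightness. The case $r=1$ and a subsequence argument give the Prokhorov approximation.

If $\Lambda^s$ is homogeneous, then $\Psi_t=\Psi_1$. A change of variables gives $\Psi_1(\delta_tu)=t\Psi_1(u)+i\langle u,b_t\rangle$ for some $b_t$. This is the asserted stability. ∎

## 7. Proof of Theorem 3

We again assume $\bar x=0$.

**The component $V_s$.** Work with the recursion on $V_s$, where $h^*\asymp\tau$ by (F2). Put

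$$\Phi_t(v)=\int(1-\cos\langle v,x\rangle)\,\Lambda_t(dx)=D_t\Phi_1(v).$$

By stationarity of $\Lambda_t$, this function is harmonic for $M^*$.

Suppose that $\tau(v),\tau(v')\le1$. The difference of the two integrands is at most $C\varrho(v-v')|x|^2$ for $|x|\le1$, and at most $C\varrho(v-v')\varrho(x)$ otherwise. By (1) and scaling, $\Phi_t\in\mathcal K$.

For $\lambda\ge1$, Lemma 11 and (1) give

$$\Lambda\{c_0/\lambda\le|\langle v,x\rangle|\le1\}\ge(c\lambda^{\min_j\alpha_j}-C)\tau(v).$$

Fixing $\lambda$ large, we get $\Phi_1\ge ch^*$. Hence $\Phi_t\ge ch^*$ for every $t$.

Let $\ell_u$ be the functional $\ell$ of the dual recursion $y\mapsto M^*y+u$. Its stationary law is that of $u+Z^*u$. Since $\mathbb E|(\chi_u(x)-1)(\chi_u(Zx)-1)|\le C\omega(x)^2$, Fubini's theorem applies to $\operatorname{Re}\Psi_t$. With Lemma 12 it gives

$$-\operatorname{Re}\Psi_t(u)=\mathbb E[\Phi_t(u+Z^*u)-\Phi_t(Z^*u)]=\ell_u(\Phi_t)\ge c\,\ell_u(h^*).$$

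For $u\ne0$, the dual recursion has no fixed point, by (F3). Its tail measure is therefore nonzero by Theorem 1, and $\ell_u(h^*)>0$ by Lemma 12. The function

$$u\mapsto\ell_u(h^*)=\mathbb E[h^*(u+Z^*u)-h^*(Z^*u)]$$

is continuous and $D_t$-invariant. So it is at least $c\tau(u)$.

**The Gaussian components.** Put $\bar M=\mathbb E[M|_{V_c\oplus V_g}]$. Since $B=\sum_{n\ge1}\bar M^n$,

$$\Theta=(I-\bar M)^{-1}(\Sigma-\bar M\Sigma\bar M^*)(I-\bar M^*)^{-1}.$$

It suffices to show that the middle factor is positive definite on $V_g$ and on $V_c$.

For $u\in V_g$, its quadratic form is $\mathbb E\operatorname{Var}(\langle u,MR+Q\rangle\mid R)$. If this vanishes, then $M^*u$ is a.s. constant by (F1). So $u=0$ by (F3).

On $V_c$, put

$$G_t(v)=\int_1^t\Lambda\{\langle v,x\rangle^2>r\}\,dr=\int\big(\min(\langle v,x\rangle^2,t)-1\big)_+\Lambda(dx).$$

This function is harmonic for $M^*$. By Lemma 11 and (1), $G_t(v)\asymp|v|^2\log t$. By (1), it differs from $\int_{1<|x|^2\le t}\langle v,x\rangle^2\,\Lambda(dx)$ by $O_v(1)$.

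By (11) and dominated convergence, $G(v)=\langle v,\Sigma_cv\rangle$ is therefore positive definite and harmonic for $M^*$. For $u\ne0$, (F3) gives

$$G(u)-G(\bar M^*u)=\mathbb EG((M-\bar M)^*u)>0.$$

**The local limit.** By (19) and these bounds, $|k(A_mu)|\le e^{-c/m}$ for large $m$ and $1\le|u|\le2$.

For small $v\ne0$, let $m\ge3$ be minimal with $|A_m^{-1}v|\ge1$. Then $m$ is large and $|A_m^{-1}v|\le2$. If $v=A_nu$ with $n\ge3$ and $|u|\ge1$, then $m\le n$ and $|u|\le2(n/m)^{1/b}$, where $b=\min(1,\alpha_1,\dots,\alpha_l)$. So there is $\eta>0$ such that

$$|k(A_nu)|^n\le e^{-c|u|^b}\qquad(|u|\ge1,\ |A_nu|\le\eta).\tag{20}$$

Let $g$ be continuous and integrable, with compactly supported Fourier transform $\hat g(v)=\int g\chi_{-v}$. Fourier inversion gives

$$\frac{\mathbb Eg(S_n^x-z)}{\det A_n}=(2\pi)^{-d}\int\hat g(A_nu)\,e^{-i\langle u,A_nz\rangle}P^n_{A_nu}1(x)\,du.$$

The region $|A_nu|>\eta$ contributes an exponentially small amount, by Lemma 14. So does the remainder in Lemma 13(ii). For the remaining term, use (19), (20) and dominated convergence. We obtain $p_n(A_nz-d_n)\int g+o(1)$, uniformly in $z$.

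To pass to $C_c(V)$ we use the standard argument of [Br, Chapter 10]. Given any sequence $z_n$, pass to a subsequence with $p_n(A_nz_n-d_n)\to p$. Let $\lambda_n$ be the law of $S_n^x-z_n$ divided by $\det A_n$. Choose $g_0>0$ in the class just treated, and apply the result to all functions $g_0\chi_a$. By Lévy's continuity theorem, $g_0\lambda_n\to pg_0\,dx$ weakly. Hence $\lambda_n\to p\,dx$ vaguely. Since $z_n$ was arbitrary, the theorem follows. ∎

## 8. Proof of Theorem 4

### Boundedness

For $0<r<1$ put $G_r=\sum_nr^nT^n\tau$, and let $m_r$ be its maximum on the unit sphere. Submultiplicativity gives $\mathbb E\|\Pi_n\|^\alpha\ge1$ for all $n$. Hence $m_r\to\infty$ as $r\uparrow1$.

The functions $g_r=G_r/m_r$ are even and satisfy $g_r\le\tau$, and $g_r^\varepsilon$ is subadditive. They are therefore locally equicontinuous. Since $rTg_r=g_r-\tau/m_r$, any limit point $g$ is harmonic, $\alpha$-homogeneous and nonzero. Its zero set is an invariant subspace, so $g\asymp\tau$ by irreducibility. Thus

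$$\mathbb E|\Pi_nx|^\alpha\asymp\mathbb Eg(\Pi_nx)=g(x)\asymp|x|^\alpha.$$

The same argument applies to $M^*$. This proves (A2), (F2) and $h\asymp\tau$.

The direction of the affine hull of $\operatorname{supp}\nu$ is invariant. So $\nu$ is either full or a Dirac mass at a fixed point. In the first case $\Lambda\neq0$, by Theorem 1.

The argument also proves (A2) for nonnegative matrices with no proper nonzero invariant coordinate subspace. In that case $g$ is monotone on the positive cone, and the basis vectors on which it vanishes span an invariant subspace. Hence $g\asymp\tau$ on the cone.

### An obstruction to homogeneity

Suppose that $\Lambda$ is not homogeneous. Since $\Lambda_t(f)=\ell(D_tH_f)$, some element of $\mathcal H$ is not $D_t$-invariant. Its orbit is almost periodic, so it has a nonzero Fourier–Bohr coefficient at a nonzero frequency. This coefficient is a nonzero $H\in\mathcal H$ with

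$$H(\lambda x)=\lambda^{\alpha+is}H(x)\qquad(\lambda>0)$$

for some real $s\ne0$.

Multiply $H$ by a constant so that $|H|\le h$ and $H(x_0)=h(x_0)$ for some $x_0\ne0$. The function $h-\operatorname{Re}H$ is nonnegative and harmonic. So its zero set $\mathcal D=\{H=h\}$ is closed and $\Gamma$-invariant. By irreducibility, $\mathcal D$ spans $V$. With $\Delta=e^{2\pi\mathbb Z/s}$, we have for $x\in\mathcal D\setminus\{0\}$ and $\lambda>0$,

$$\lambda x\in\mathcal D\iff\lambda\in\Delta.\tag{21}$$

### Case (b)

Let $\lambda>0$ be a simple, strictly dominant eigenvalue of $\gamma\in\Gamma$. Since $\mathcal D$ spans $V$, we can choose $x\in\mathcal D$ such that $x_n=\lambda^{-n}\gamma^nx$ has a nonzero limit. Then $\lambda^{isn}H(x_n)=h(x_n)$, so $\lambda^{isn}$ converges. Thus $\lambda\in\Delta$, contradicting the density assumption.

### Case (a)

Let $\mathcal S$ be the closure of $\Delta\Gamma$ in $\operatorname{End}(V)$. It is a semigroup preserving $\mathcal D$. Let $r$ be the least rank of its nonzero elements.

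We use the following observation twice. Let $\mathcal S'\subset\operatorname{End}(W)$ be a nonzero, closed, $\Delta$-invariant semigroup whose nonzero elements are invertible. Then $\mathcal S'\setminus\{0\}$ has compact image in $GL(W)/\Delta$. A compact subsemigroup of a topological group is a group, so $\mathcal S'\setminus\{0\}$ is a closed subgroup of $GL(W)$. Normalizing determinants gives a compact group. Hence $\mathcal S'\setminus\{0\}$ consists of similarities of some Euclidean norm.

In particular $r<d$, because $\Gamma$ is not conformal.

**Step 1: a group of similarities.** Take $e\in\mathcal S$ of rank $r$. By irreducibility, $ege\ne0$ for some $g\in\Gamma$. Then $ge$ and $(ge)^2$ both have rank $r$, so $ge$ has exactly $r$ nonzero eigenvalues.

Approximating $ge$ by $\Delta\Gamma$, we find $\gamma\in\Gamma$ with $r$ eigenvalues strictly larger in modulus than the others. Let $V=W\oplus W'$ be the corresponding spectral splitting, with $\dim W=r$. Let $p$ be the projection onto $W$ along $W'$.

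The semigroup $\{e\in\mathcal S:e=pep\}$ contains a nonzero limit point of $\Delta$-multiples of $\gamma^n$. By minimality of $r$, its nonzero elements are invertible on $W$. They therefore form a closed group $K$ of similarities of $W$. In particular $p\in\mathcal S$ and $p\Gamma p\subset K\cup\{0\}$.

The set $p\mathcal D\subset\mathcal D$ contains a nonzero vector. By (21), the positive scalars in $K$ are exactly $\Delta$. So the Lie algebra $\mathfrak k$ of $K$ satisfies

$$I_W\notin\mathfrak k.\tag{22}$$

**Step 2: cross-ratios.** When $pgp$ is invertible on $W$, put

$$a(g)=(pgp)^{-1}pg(I-p),\qquad b(g)=(I-p)gp(pgp)^{-1}.$$

For such $g,g'\in\Gamma$,

$$I_W+a(g)b(g')=(pgp)^{-1}(pgg'p)(pg'p)^{-1}\in K\cup\{0\}.$$

Define $Jb=\gamma b(\gamma|_W)^{-1}$ on $\operatorname{Hom}(W,W')$. The map $J$ is invertible and has spectral radius less than $1$. Moreover $b(\gamma^ng')=J^nb(g')$.

Let $\xi$ be a linear form on $\operatorname{End}(W)$ vanishing on $\mathfrak k$. With $a=a(g)$ and $b=b(g')$, we get

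$$\xi\big(\log(I_W+aJ^nb)\big)=0\quad\text{for all large }n.\tag{23}$$

Decompose $b=\sum_ib_i$ according to the moduli $\theta_i\in(0,1)$ of the eigenvalues of $J$. For small $b$,

$$\xi(\log(I_W+ab))=\sum_\theta G_\theta(a,b),$$

where

$$G_\theta(a,b)=\sum_{k\ge1}\frac{(-1)^{k-1}}k\sum_{\theta_{i_1}\cdots\theta_{i_k}=\theta}\xi(ab_{i_1}\cdots ab_{i_k}).$$

The values of $\theta$ form a sequence decreasing to $0$, and each $G_\theta$ is a polynomial.

The sequence $n\mapsto G_\theta(a,J^nb)$ is an exponential polynomial whose bases all have modulus $\theta$. If it is $o(\theta^n)$, it vanishes identically. The terms with smaller index sum to $o(\theta^n)$. Indeed, for $\max_i\theta_i<\theta_*<1$, the terms of degree $k>k_0$ sum to $O(\theta_*^{k_0n})$, and only finitely many other terms remain.

Induction along the decreasing values of $\theta$, using (23), now gives $G_\theta(a,J^nb)=0$ for all $n\ge0$. In particular,

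$$G_\theta(a(g),b(g'))=0\qquad\text{for every }\theta.$$

These are rational identities in $(g,g')$. After clearing denominators, they extend to the Zariski closure $\mathbf G$ of $\Gamma$ in $GL(V)$, which is a real algebraic group. So $\xi(\log(I_W+a(g)b(g')))=0$ for all $g,g'\in\mathbf G$ near the identity.

Take $g=e^{tX}$ and $g'=e^{tY}$, with $X,Y$ in the Lie algebra $\mathfrak g$ of $\mathbf G$, and consider the coefficient of $t^2$. Since $\xi$ was arbitrary,

$$pX(I-p)Yp\in\mathfrak k\qquad(X,Y\in\mathfrak g).\tag{24}$$

**Step 3: the contradiction.** We use Mostow's theorem ([Mo]; see also [BH, §1]): *nested reductive real algebraic subgroups of $GL(V)$ are all stable under adjoints for a suitable common inner product.*

The group $\mathbf G$ is reductive because it acts irreducibly. It contains the semisimple part $\gamma_{ss}$ of $\gamma$. The Zariski closure of the group generated by $\gamma_{ss}$ is abelian and reductive. Apply Mostow's theorem to these two groups. In the resulting inner product, $\mathfrak g$ is stable under adjoints and $\gamma_{ss}$ is normal. So $p$ is an orthogonal projection.

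Some $Y\in\mathfrak g$ satisfies $(I-p)Yp\ne0$. Otherwise the identity component of $\mathbf G$ would preserve $W$. That component has finite index, so $W$ would have a finite $\Gamma$-orbit, contrary to strong irreducibility.

By (24), $pY^*(I-p)Yp$ is then a nonzero element of $\mathfrak k$ which is diagonalizable over $\mathbb R$. But $K$ is a group of similarities of some Euclidean norm. For that norm, each element of $\mathfrak k$ is a scalar plus a skew-symmetric map. Such an element has real spectrum only if it is scalar. Hence $I_W\in\mathfrak k$, contradicting (22). ∎
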